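\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\fb}{\mathfrak b}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{c_{\mathrm G}}
\newcommand{\cE}{c_{\mathrm{EHZ}}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Viterbo's inequality beyond toric domains]{Viterbo's inequality beyond toric domains: convex bodies of complexity one}
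\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convex bodies in $\C^n$ that are invariant under a closed subgroup of codimension one in the diagonal torus. We prove that if this subgroup contains a scalar other than $1$, then the Gromov width of the body equals its Ekeland--Hofer--Zehnder capacity. Consequently, in every dimension, Viterbo's volume--capacity inequality holds for all centrally symmetric convex bodies with an $(n-1)$-dimensional torus of linear symplectic symmetries. It also holds for all convex bodies invariant under the maximal torus of $SU(n)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic problem in symplectic geometry is to compare the size of the largest ball that embeds in a convex body with the least action of a closed characteristic on its boundary. In all dimensions, the two are known to agree for:
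\begin{enumerate}[label=(\arabic*),ref=(\arabic*)]
\item \label{item:hopf} bodies invariant under all scalars of modulus one, and in particular toric bodies, by an argument of Ostrover \cite[Proposition 1.4]{GHR}; and
\item bodies that are $C^2$-close to a ball \cite{ABE}.
\end{enumerate}

Whenever they agree, the body satisfies the volume--capacity inequality conjectured by Viterbo \cite{Vit}. Haim-Kislev and Ostrover \cite{HKO} showed that this inequality is false in general. They ask how far the symmetry in \ref{item:hopf} can be weakened, and in particular whether central symmetry is enough (\cite[Question 1]{HKO}; see also \cite[Question 22]{CT}). The centrally symmetric inequality implies the symmetric Mahler conjecture \cite{AKO}.

In this paper we treat bodies of complexity one, that is, bodies with one circle of symmetry fewer than toric bodies. For these we show that central symmetry is enough, in every dimension. We first fix our terminology.

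\begin{Definition}
A {\bf convex body} $K\subset\C^n$ is a compact convex set with nonempty interior. Its {\bf Gromov width} $\cG(K)$ is the supremum of those $c$ for which the ball $B(c)=\{\pi|z|^2\le c\}$ embeds symplectically in the interior of $K$. If $\partial K$ is smooth, the {\bf Ekeland--Hofer--Zehnder capacity} $\cE(K)$ is the least action of a closed characteristic on $\partial K$. It extends to all convex bodies by continuity.
\end{Definition}

Both capacities are continuous in the Hausdorff metric, and $\cG\le\cE$; see \cite{HZ}. Comparing volumes gives $\cG(K)^n\le n!\vol(K)$.

\begin{Definition}
Given a nonzero $\xi\in\Z^n$, set
\[
T_\xi:=\{t\in(S^1)^n\mid t_1^{\xi_1}\cdots t_n^{\xi_n}=1\},\qquad \sigma:=\xi_1+\dots+\xi_n .
\]
A {\bf convex body of complexity one} is a convex body in $\C^n$ that is invariant under some $T_\xi$.
\end{Definition}

Every closed subgroup of codimension one in $(S^1)^n$ has this form; we do not require it to be connected. A scalar $t\in S^1$ lies in $T_\xi$ exactly if $t^\sigma=1$. So $T_\xi$ contains a scalar other than $1$ exactly if $\sigma\ne\pm1$, and it contains all of them only if $\sigma=0$.

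\begin{Theorem}\label{thm:main}
Let $K\subset\C^n$ be a convex body that is invariant under $T_\xi$, where $\sigma\ne\pm1$. Then $\cG(K)=\cE(K)$. In particular,
\[
\cE(K)^n\le n!\vol(K).
\]
\end{Theorem}

\begin{Corollary}\label{cor:sym}
Let $K=-K$ be a convex body in $\R^{2n}$ that is invariant under an effective linear symplectic action of an $(n-1)$-dimensional torus. Then $\cG(K)=\cE(K)$, and $K$ satisfies Viterbo's inequality.
\end{Corollary}

\begin{Example}
If $\xi=(1,\dots,1)$ and $n\geq 2$, then $T_\xi$ is the maximal torus of $SU(n)$ and $\sigma=n$. Hence Theorem~\ref{thm:main} applies to every convex body invariant under this torus, for instance to the convex hull of a union of its orbits, whenever that hull is a convex body. For $n=2$ the action is conjugate to the simultaneous rotation of positions and momenta. The Lagrangian bidisk, whose Gromov width was found by Ramos \cite{R}, is invariant under it.
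\end{Example}

\begin{Remark}
The closest earlier results are four-dimensional. Vialaret \cite{Via} proved Viterbo's inequality for smooth convex domains in $\R^4$ with a symplectic circle action that is free on the boundary. Melo, Ramos and Vicente \cite{MRV} study the capacities of circle-invariant dynamically convex domains in $\R^4$. In other directions, \cite{GHR,CGH} treat toric domains that are monotone instead of convex, and \cite{CT} considers finite symmetry groups. To our knowledge, neither conclusion of Theorem~\ref{thm:main} was known for $n\ge3$ and $\sigma\neq0$.
\end{Remark}

\begin{Remark}
We do not treat the case $\sigma=\pm1$, nor centrally symmetric bodies with less continuous symmetry. We also do not compute the cylindrical capacity. For $n=2$ it equals $\cE$ by \cite{AEK}, so in that dimension all normalized capacities agree on the bodies in Theorem~\ref{thm:main}.
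\end{Remark}

Our method comes from the work of Sepe and Tolman \cite{ST1,ST2} on integrable systems $(\Phi,g)$ that extend a complexity one torus action. They treat each reduced space as a surface, exceptional orbits included, and they decide whether a fiber is connected from the two-dimensional Morse theory of the function induced by $g$. We apply this idea to the pair $(\Phi,H)$, where $H$ is the squared gauge of $K$.

A ball can be moved into $K$ as soon as, in each reduced surface, a suitable component $D$ of $\{H<1\}$ has at least the area of the corresponding slice of the ball. Consider the surface on which this condition is worst. If $\partial D$ is {\em connected}, then it lifts to a torus filled by closed characteristics, and their action gives the bound that we need. So the theorem comes down to a connectedness statement. In \cite{ST1}, connectedness follows from the absence of critical points of index one. We cannot rule these out. Instead we show that convexity bounds the Euler characteristic of $D$ from below (Lemma~\ref{lem:sum}), and that on the worst surface this bound forces $\partial D$ to be a single circle.

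Three other ideas that we use are not ours. Critical points of an action variable yield closed orbits; this is used to prove systolic inequalities in \cite{ABHS,Via}. The proof of Lemma~\ref{lem:turn} is a Sturm-type argument in the sense of Arnold \cite{Ar}. The proof of Lemma~\ref{lem:lip} adapts the extension argument of Kirszbraun and Minty \cite{Ki,Mi}.

\subsection*{Structure of the paper}
Section~\ref{sec:reduced} describes the reduced spaces. In Section~\ref{sec:key} we show that a ball embeds in $K$, provided that there is a section of the moment map that picks out components of large enough area. We construct a section in Section~\ref{sec:sections}. Section~\ref{sec:circles} contains the Euler characteristic bound, which we use in Section~\ref{sec:area} to estimate the areas. The results stated above are deduced in Section~\ref{sec:proofs}.

\section{Reduced spaces}\label{sec:reduced}

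Here we introduce coordinates on the reduced spaces, along with the Hamiltonians and sections that we work with. Until Section~\ref{sec:proofs} we fix $\xi$ with $\sigma\ge2$ and write $T=T_\xi$. We let $e_1,\dots,e_n$ be the standard basis of $\R^n$ and set $\one=(1,\dots,1)$.

Put $x_i=\pi|z_i|^2$ and $\theta_i=\frac1{2\pi}\arg z_i\in\R/\Z$, so that $\omega=\sum dx_i\wedge d\theta_i$. Hamilton's equation is $\dot z=\ii\nabla H$, that is, $\dot\theta_i=\partial H/\partial x_i$ and $\dot x_i=-\partial H/\partial\theta_i$. Let $\fb=\{\beta\in\R^n\mid\sum\beta_i=0\}$. There is a unique decomposition
\[
x=\beta+s\xi,\qquad \beta\in\fb,\quad s=\pi|z|^2/\sigma ,
\]
and $\Phi(z):=\beta$ is a moment map for the $T$-action. Set $\Theta=\sum\xi_i\theta_i\in\R/\Z$ and
\[
s_-(\beta)=\max_{\xi_i>0}\Big(-\frac{\beta_i}{\xi_i}\Big),\qquad s_+(\beta)=\min_{\xi_i<0}\frac{\beta_i}{|\xi_i|},
\]
where $s_+=\infty$ if no $\xi_i$ is negative. The image $\Delta$ of $\Phi$ is defined by $s_-\le s_+$ and by $\beta_i\ge0$ for all $i$ with $\xi_i=0$. Its interior $\Delta^\circ$ is defined by the corresponding strict inequalities.

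Fix $\beta\in\Delta$. If $s_-=s_+$, then the {\bf reduced space} $S_\beta=\Phi^{-1}(\beta)/T$ is a point. Otherwise $(s,\Theta)$ identifies it with the cylinder $\{s_-\le s\le s_+\}$, in which the circle $s=s_-$ is collapsed to the {\bf south pole} and the circle $s=s_+$ to the {\bf north pole}. So $S_\beta$ is a sphere, or a plane if $s_+=\infty$. Its area form is $ds\wedge d\Theta$. A {\bf cap} is a set of the form $\{s\le\text{const}\}$ or $\{s\ge\text{const}\}$.

The indices $i$ that attain the maximum in the definition of $s_-$ are the {\bf south indices} of $\beta$; the {\bf north indices} are defined in the same way from $s_+$. A pole is {\bf exceptional} unless it has just one index $i$, and $|\xi_i|=1$; cf.\ \cite{KT,ST1}. Over $\Delta^\circ$, the group $T$ acts freely except at the exceptional poles. Removing these leaves connected real-analytic symplectic surfaces $S_\beta^\reg$, which are the fibers of a submersion onto $\Delta^\circ$. The flow of a $T$-invariant Hamiltonian preserves $\Phi$ and stabilizers. It descends to the Hamiltonian flow of the induced function on $S_\beta^\reg$, which we denote by the same letter.

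\begin{Definition}
A function $H\colon\C^n\to\R$ is {\bf admissible} if it is $T$-invariant, positively homogeneous of degree two, positive and real analytic away from $0$, and if $H-\delta\pi|z|^2$ is convex for some $\delta>0$.
\end{Definition}

\begin{Lemma}\label{lem:approx}
Every $T$-invariant convex body is a Hausdorff limit of bodies $\{H\le1\}$ with $H$ admissible.
\end{Lemma}

\begin{proof}
Since $T$ contains a scalar other than $1$, the barycenter of the body is $0$. Let $g$ be its gauge. Let $p_k$ be the probability density on $SO(2n)$ that is proportional to $(2n+\operatorname{tr}R)^k$, and set
\[
H_k(z)=\int g(Rz)^2\,p_k(R)\,dR+\pi|z|^2/k .
\]
The integral is convex and homogeneous. It is $T$-invariant because $p_k$ is invariant under conjugation. For fixed $z$, a change of variables shows that $H_k(R_0z)$ is a polynomial in $R_0\in SO(2n)$, so $H_k$ is analytic away from $0$. Finally, $H_k\to g^2$ uniformly on the unit sphere.
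\end{proof}

Until Section~\ref{sec:proofs} we fix an admissible $H$, and set $K=\{H\le1\}$ and $c=\cE(K)$. On $\partial K$, the action of a periodic orbit of $H$ equals its period. By homogeneity, {\em every non-constant periodic orbit of $H$ has period at least $c$.}

\begin{Definition}\label{def:section}
Let $c_1>0$. A {\bf $\boldsymbol{c_1}$-section} is a continuous map $m\colon\Delta\to\C^n/T$ with $m(\beta)\in S_\beta$ such that:
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item \label{s:a} $c_1H(m(\beta))\le\sigma s_-(\beta)$;
\item \label{s:b} if the south pole of $S_\beta$ is exceptional, then it is $m(\beta)$; and
\item \label{s:c} if $s_-(\beta)<s_+(\beta)$, then $m(\beta)$ is not the north pole.
\end{enumerate}
Set $b_1=c_1/\sigma$. If $s_-(\beta)<b_1$, let $D_\beta$ be the component of $\{H<1\}\cap S_\beta$ that contains $m(\beta)$, and set
\[
\varphi(\beta):=s_-(\beta)+\area(D_\beta).
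\]
\end{Definition}

The ball $B(c_1)$ meets $S_\beta$ in the cap $\{s\le b_1\}$. Hence $D_\beta$ has at least the area of this cap exactly if $\varphi(\beta)\ge\min(s_+(\beta),b_1)$.

\begin{Lemma}\label{lem:lsc}
The function $\varphi$ is lower semicontinuous.
\end{Lemma}

\begin{proof}
Since $\varphi\ge s_-$, this is clear at points where $s_-=s_+$. At any other $\beta$, the point $m(\beta)$ has a neighborhood $V\subset\{H<1\}$ in $\C^n/T$ that meets each reduced space in a connected set: take a box in the coordinates $(\beta,s,\Theta)$, or a union of southern caps. Every compact subset of $D_\beta$ that avoids the poles lies in a connected such subset that meets $V$. For $\beta'$ near $\beta$, the subset of $S_{\beta'}$ with the same coordinates $(s,\Theta)$ lies in $\{H<1\}$ and meets $V$. Since $m(\beta')\in V$, it lies in $D_{\beta'}$.
\end{proof}

\section{The key proposition}\label{sec:key}

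In this section we turn an area inequality on the reduced spaces into an embedding of a ball. The components $D_\beta$ may have holes, and their topology may change with $\beta$. We deal with this by slitting them along a cut locus.

We use the following result of Traynor \cite{Tr}: if $c_2<c_1$, then $B(c_2)$ embeds symplectically in $\{z\in(\C^*)^n\mid\pi|z|^2<c_1\}$.

\begin{Proposition}\label{prop:key}
Let $m$ be a $c_1$-section. Assume that
\begin{equation}\label{eq:area}
\varphi(\beta)\ge\min(s_+(\beta),b_1)\quad\text{for all $\beta\in\Delta$ with } s_-(\beta)<b_1 .
\end{equation}
Then $\cG(K)\ge c_1$.
\end{Proposition}

\begin{proof}
Fix $c_2<c_1$, and let $A$ be the image of Traynor's embedding. Then $C:=\Phi(A)$ is a compact subset of $\Delta^\circ$ on which $s_-<b_1$. For some $\eta>0$ we have $s\le u(\beta):=\min(s_+(\beta),b_1)-\eta$ on $A$. By \eqref{eq:area}, $u<\varphi$ on $C$. It is enough to find a symplectomorphism of $\C^n$ that takes $\{\beta\in C,\ s\le u(\beta)\}$ into $\{H<1\}$.

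\smallskip
{\bf Step 1: moving the south poles.} Let $O\subset\Delta^\circ$ be the open set over which the south pole is not exceptional, and let $j$ denote the south index there. Over $O$, and away from the north poles, the function
\[
\textstyle\zeta=z_j\exp\big(2\pi\ii\sum_{i\ne j}\xi_i\theta_i\big)
\]
is smooth and $T$-invariant. It identifies $S_\beta$ minus its north pole, preserving area, with a round disk (or the plane) centered at the south pole.

Let $C'$ be the set of $\beta\in C$ for which the cap $\{s\le s(m(\beta))\}$ is not contained in $\{H<1\}$. It is compact, and it lies in $O$ by \ref{s:a} and \ref{s:b}. Choose a compactly supported continuous $\chi\colon O\to[0,1]$ that equals $1$ on $C'$. Then the point with coordinate $\chi(\beta)\zeta(m(\beta))$ lies in $D_\beta$ for all $\beta\in C\cap O$. By approximation, there is a compactly supported smooth $p\colon O\to\C$, with values in the disks, such that $p(\beta)\in D_\beta$ for all $\beta\in C\cap O$.

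Take the linear function of $\zeta$ whose Hamiltonian vector field is $p(\beta)$, and cut it off outside a neighborhood of the segments $[0,p(\beta)]$. This gives a compactly supported smooth $T$-invariant function on $\C^n$. Its time-one map $F_1$ takes the south pole of $S_\beta$ into $D_\beta$ for every $\beta\in C$. Set $U=F_1^{-1}(\{H<1\})$. For $\beta\in C$, the component $U_\beta$ of $U\cap S_\beta$ that contains the south pole has the same area as $D_\beta$.

\smallskip
{\bf Step 2: a family of large disks.} Choose an open neighborhood $C^+\subset\Delta^\circ$ of $C$ and a smooth function $s_0$ on $C^+$ such that $s_-<s_0<s_+$ and such that the caps $\{s\le s_0(\beta)\}$ lie in $U$. Let $X=(\C^*)^n/T$, with coordinates $(\beta,s,\Theta)$. Let $\Omega\subset X$ be the open set given by the part of $U$ over $C^+$, and choose a complete Riemannian metric on $\Omega$. The fibers $\Omega_\beta$ are closed in $\Omega$, so they are complete surfaces.

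Let $r\mapsto E_\beta(r,\Theta)$ be the unit speed geodesic of $\Omega_\beta$ that leaves $(s_0(\beta),\Theta)$ northward, orthogonally to the circle $\{s=s_0(\beta)\}$. Let $r_{\mathrm{cut}}(\beta,\Theta)\in(0,\infty]$ be the time up to which it realizes the distance to this circle. By the standard properties of the cut locus, for $\beta\in C$ the map $E_\beta$ takes $\{0\le r<r_{\mathrm{cut}}\}$ diffeomorphically onto a subset of full measure in $U_\beta\cap\{s\ge s_0\}$.

The function $r_{\mathrm{cut}}$ is lower semicontinuous jointly in $(\beta,\Theta)$, for the usual reason. Namely, a cut point is either focal or the endpoint of two normal geodesics of equal length. The first condition is closed. The second passes to a limit unless the two geodesics merge, in which case the limit point is focal. Either condition prevents the limit geodesic from minimizing any further.

Hence $r_{\mathrm{cut}}$ is an increasing limit of smooth positive functions smaller than $r_{\mathrm{cut}}$. Since $u<\varphi$ on the compact set $C$, one of these functions, say $\rho$, satisfies
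\[
s_0(\beta)+\area E_\beta(\{0\le r\le\rho\})>u(\beta)\quad\text{for all }\beta\in C .
\]
For $t\in[0,1]$, let $\Gamma_{\beta,t}=E_\beta(\{r=t\rho\})$ and $h_t(\beta)=\oint_{\Gamma_{\beta,t}}s\,d\Theta$. These circles are embedded and separate the ends of the cylinder. By Stokes' theorem, $h_t$ increases with $t$ and $h_1>u$ on $C$. The closed region south of $\Gamma_{\beta,1}$ lies in $U$.

\smallskip
{\bf Step 3: a Hamiltonian isotopy.} Choose a smooth function $s_1<s_+$ on $C^+$ such that $s<s_1(\beta)$ on every $\Gamma_{\beta,t}$. Let $\Gamma'_{\beta,t}$ be the image of $\Gamma_{\beta,t}$ under the contraction
\[
s\mapsto s_1-\frac{s_1-h_1}{s_1-h_t}\,(s_1-s).
\]
This is an isotopy of embedded circles in the open cylinder, from $\{s=h_1(\beta)\}$ to $\Gamma_{\beta,1}$, along which $\oint s\,d\Theta$ is constant. Therefore the contraction of its velocity with $ds\wedge d\Theta$ is an exact form on each circle. The primitives with mean zero depend smoothly on $(\beta,t)$. Extend them to a time-dependent function on $X$, and cut it off away from the circles over $C$ so that it has compact support.

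This function lifts to a compactly supported smooth $T$-invariant Hamiltonian on $\C^n$. For $\beta\in C$ and the appropriate choice of sign, its vector field agrees along $\Gamma'_{\beta,t}$ with the velocity of the isotopy, up to a tangent vector. So its time-one map $F_2$ takes the cap $\{s\le h_1(\beta)\}$ onto the region south of $\Gamma_{\beta,1}$. Thus $F_1\circ F_2$ is the required symplectomorphism.
\end{proof}

The remaining task is to construct a $c_1$-section for each $c_1<c$, and to show that it satisfies \eqref{eq:area}.

\section{Sections of the moment map}\label{sec:sections}

The goal of this section is Proposition~\ref{prop:section}. If no $\xi_j$ equals $1$, the south poles form the section that we need. Otherwise they may leave $K$ too early, and we replace them by a Lipschitz graph. We begin with three variants of Ostrover's argument.

\begin{Lemma}\label{lem:three}
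\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item \label{t:a} If $|\xi_i|\ge2$, then $cH(z)\le\pi|z|^2$ whenever $z_i=0$.
\item \label{t:b} If $\xi_k=-1$, then $cH(z)\le\pi|z|^2+\sigma x_k$ for all $z$.
\item \label{t:c} If $\xi_j=1$, write $z=(z',z_j)$. For every $z'\in\C^{n-1}$ there exists $z_j$ such that $cH(z)\le\pi|z|^2-\sigma x_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In each case let $Q$ be the quadratic form on the right-hand side. Its Hamiltonian flow has period $1$. In cases \ref{t:b} and \ref{t:c} this flow lies in $T$, because its weights $\one+\sigma e_k$ and $\one-\sigma e_j$ are orthogonal to $\xi$. So if $\mu\nabla H=\nabla Q$ at a point $z\ne0$, with $\mu>0$, then the same holds along the whole $Q$-orbit of $z$. This orbit is then a periodic orbit of $H$ with period $\mu$, and so $\mu\ge c$.

In case \ref{t:a} the same conclusion holds for $z$ in the hyperplane $\{z_i=0\}$, because $T$ acts on this hyperplane as the full torus. Moreover, the hyperplane is the fixed set of a finite subgroup of $T$, so $\nabla H$ is tangent to it. Now \ref{t:a} and \ref{t:b} follow by letting $\mu$ be the minimum of $Q/H$ on the hyperplane and on $\C^n$, respectively.

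For \ref{t:c}, let
\[
g_t(z')=\min_{z_j}\big(tH(z',z_j)+\pi(\sigma-1)|z_j|^2\big),\qquad t>0 .
\]
This function is increasing in $t$ and homogeneous of degree two in $z'$. The minimizer is unique, and depends smoothly on $z'\ne0$. The maximum of $g_t$ on the unit sphere is continuous in $t$, and runs from $0$ to $\infty$. So for some $\mu>0$ we have $g_\mu(z')\le\pi|z'|^2$ for all $z'$, with equality at some $z'\ne0$. This $z'$ and its minimizer $z_j$ form a critical point of $\mu H-Q$. Hence $\mu\ge c$, and $g_c\le g_\mu\le\pi|z'|^2$.
\end{proof}

\begin{Lemma}\label{lem:lip}
Let $E_+$ and $E_-$ be Euclidean spaces, let $Q(u,v)=|u|^2-|v|^2$ on $E_+\oplus E_-$, and let $G\colon E_+\oplus E_-\to\R$ be convex. Assume that $\mathcal C=\{G\le Q\}$ projects onto $E_+$. Then $\mathcal C$ contains the graph of a $1$-Lipschitz map $f\colon E_+\to E_-$. If a compact group acts orthogonally on $E_+$ and $E_-$ and preserves $G$, then $f$ can be chosen equivariant.
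\end{Lemma}

\begin{proof}
By Zorn's lemma, there is a maximal set $A\subset\mathcal C$ such that $Q(w-w')\ge0$ for all $w,w'\in A$. It is the graph of a $1$-Lipschitz map on a subset of $E_+$. To show that this subset contains a given point $u$, we must find $v$ such that $(u,v)\in\mathcal C$ and $Q((u,v)-w)\ge0$ for all $w\in A$. Each of these conditions defines a compact convex set of $v$, so it is enough to consider finitely many points $w_1,\dots,w_N\in A$.

The functions
\[
F_0(v)=(G-Q)(u,v),\qquad F_l(v)=-Q((u,v)-w_l)
\]
are convex and tend to infinity with $|v|$. Suppose that they are nowhere simultaneously non-positive. By the minimax theorem, some convex combination $\sum_{l\ge0}\lambda_lF_l$ has a positive minimum. Since $F_0$ is bounded below, we may assume that $\lambda_0>0$.

Choose $w_0\in\mathcal C$ so that $w:=\sum_{l\ge0}\lambda_lw_l$ has first component $u$. Write $w=(u,v)$ and $y_l=w_l-w$, so that $\sum_{l\ge0}\lambda_ly_l=0$. By convexity,
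\[
F_0(v)\le\sum_{l\ge0}\lambda_lQ(w_l)-Q(w)=\sum_{l\ge0}\lambda_lQ(y_l).
\]
Therefore
\begin{align*}
\sum_{l\ge0}\lambda_lF_l(v)&\le Q(\l_0y_0)-(1-\lambda_0)\sum_{l\ge1}\lambda_lQ(y_l)\\
&=-\sum_{1\le l<l'}\lambda_l\lambda_{l'}Q(w_l-w_{l'})\le0,
\end{align*}
where the first term is $Q(\lambda_0y_0)=Q(\sum_{l\ge1}\lambda_ly_l)$. This is a contradiction.

Finally, the slices of $\mathcal C$ over $E_+$ are convex. So the average of $t^{-1}\circ f\circ t$ over the group is an equivariant $1$-Lipschitz map whose graph lies in $\mathcal C$.
\end{proof}

\begin{Proposition}\label{prop:section}
For every $0<c_1<c$ there exists a $c_1$-section.
\end{Proposition}

\begin{proof}
The closed sets $\Delta_j=\{\beta\in\Delta\mid j\text{ is a south index of }\beta\}$ cover $\Delta$. Over their overlaps the south pole is exceptional, so it is enough to construct $m$ on each $\Delta_j$. If $\xi_j\ge2$, let $m(\beta)$ be the south pole; then \ref{s:a} of Definition~\ref{def:section} holds by Lemma~\ref{lem:three}\ref{t:a}.

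Now let $\xi_j=1$. Choose $\kappa>\sigma-1$ so that $c_1H+\kappa x_j\le cH+(\sigma-1)x_j$. Since $\sigma\ge2$, we have $\kappa>1$. By Lemma~\ref{lem:three}\ref{t:c}, we can apply Lemma~\ref{lem:lip} to $G=c_1H$ and $Q=\pi|z'|^2-\kappa\pi|z_j|^2$. We obtain a $T$-equivariant map $f\colon\C^{n-1}\to\C$ with Lipschitz constant $\kappa^{-1/2}$ such that
\begin{equation}\label{eq:graph}
c_1H\le\pi|z|^2-\sigma x_j=\sigma(s-x_j)\quad\text{on the graph of }f.
\end{equation}
Equivariance means that $f(t'z')=\prod_{i\ne j}t_i^{-\xi_i}f(z')$ for all $t'\in(S^1)^{n-1}$. So $|f|$ depends only on the numbers $|z_i|$, and $f(z')=0$ if $z_i=0$ for some $i\ne j$ with $\xi_i\ne0$.

We claim that the graph meets $\Phi^{-1}(\beta)$ in exactly one orbit for each $\beta\in\Delta_j$. On $\Phi^{-1}(\beta)$ we have $x_j=s-s_-$, and $\pi|f(z')|^2$ is a continuous function $R(s)$. The orbits in question correspond to the solutions of
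\begin{equation}\label{eq:fixed}
s-s_-=R(s).
\end{equation}
For $s_-<s<s_+$, let $\gamma^2=\sum\xi_i^2/|z_i|^2$, where the sum is over $i\ne j$ with $\xi_i\neq 0$. Since $d|z_i|/ds=\xi_i/(2\pi|z_i|)$, the Lipschitz bound gives $\big|d|f|/ds\big|\le\kappa^{-1/2}\gamma/2\pi$ almost everywhere. Next, rotate each of these $z_i$ with angular speed $\xi_i/|z_i|^2$. Then $z'$ moves with speed $\gamma$ and $f(z')$ with speed $\gamma^2|f|$, so $\gamma|f|\le\kappa^{-1/2}$. Together these give $|R'|\le1/\kappa<1$.

Moreover, $R(s_-)\ge0$, and $R(s_+)=0$ if $s_+<\infty$. So \eqref{eq:fixed} has a unique solution, which proves the claim. Let $m(\beta)$ be the corresponding orbit. The map $m$ is locally bounded and has closed graph, so it is continuous. Condition \ref{s:a} is \eqref{eq:graph}. If the south pole is exceptional, then there is a second south index, so $R(s_-)=0$; this gives \ref{s:b}. Finally, \ref{s:c} holds because $R(s_+)=0$.
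\end{proof}

\section{Level circles}\label{sec:circles}

In this section we show how the convexity of $H$ restricts the topology of its sublevel sets in a reduced space.

\begin{Definition}
Let $\beta\in\Delta^\circ$. A {\bf level circle} is a non-constant periodic orbit $\Gamma\subset S_\beta^\reg\cap\{H=1\}$ of the reduced flow, oriented by that flow. Let $\tau$ be its least period, and let $z(t)$ be an orbit of $H$ that lifts it. If $\Gamma$ avoids the poles, set
\[
W=\oint_\Gamma s\,d\Theta,\qquad \nu_i=\int_0^\tau\dot\theta_i\,dt ,
\]
and let $w\in\Z$ be the winding number of $(\dot s,\dot\Theta)$ about the origin. We call $\nu\in\R^n$ the {\bf rotation vector} and $w$ the {\bf turning number} of $\Gamma$.
\end{Definition}

By the implicit function theorem, a level circle persists when $\beta$ varies slightly. We write $e^{2\pi\ii\nu}$ for the diagonal matrix with entries $e^{2\pi\ii\nu_i}$.

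\begin{Lemma}\label{lem:formulas}
If a level circle avoids the poles, then $z(\tau)=e^{2\pi\ii\nu}z(0)$ with $e^{2\pi\ii\nu}\in T$. Moreover,
\[
\tau=\langle\beta,\nu\rangle+W,\qquad dW(y)=-\langle\nu,y\rangle\quad\text{for all }y\in\fb .
\]
\end{Lemma}

\begin{proof}
The first claim holds because $x$ and $\Theta$ are $\tau$-periodic. By homogeneity, $\langle\beta+s\xi,\dot\theta\rangle=H=1$; integrating gives the formula for $\tau$.

View $H$ as a function of $(\beta,s,\Theta)$. Then $\dot\Theta=H_s$, $\dot s=-H_\Theta$ and $\partial_yH=\langle\dot\theta,y\rangle$. Let $(v_s,v_\Theta)$ be the variation of the circle as $\beta$ moves in the direction $y$. Then $H_sv_s+H_\Theta v_\Theta=-\partial_yH$, and so
\[
dW(y)=\oint(v_s\,d\Theta-v_\Theta\,ds)=-\int_0^\tau\partial_yH\,dt=-\langle\nu,y\rangle .\qedhere
\]
\end{proof}

Recall that $H-\delta\pi|z|^2$ is convex.

\begin{Lemma}\label{lem:turn}
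If a level circle avoids the poles, then
\[
\sum_{i=1}^n\big\lfloor2(\nu_i-\delta\tau)\big\rfloor+2w\ge0 .
\]
\end{Lemma}

\begin{proof}
Choose a basis $\eta^1,\dots,\eta^{n-1}$ of $\xi^\perp\subset\R^n$, viewed as diagonal matrices. The vectors $\ii\eta^1z(t),\dots,\ii\eta^{n-1}z(t),\dot z(t)$ solve the linearized equation. They are pairwise $\omega$-orthogonal, because they are values of Hamiltonian vector fields of commuting functions. Multiply them by $e^{-2\pi\ii\delta t}$, and let $Z(t)$ be the complex matrix with the resulting columns. These columns solve $\dot v=\ii A(t)v$, where the real-linear symmetric operator $A(t)$ is orthogonally conjugate to $\operatorname{Hess}H-2\pi\delta$. Hence $A(t)\ge0$.

Up to a nonzero constant factor,
\begin{equation}\label{eq:det}
\det Z=e^{-2\pi\ii n\delta t}\,z_1\cdots z_n\sum_i\xi_i\frac{\dot z_i}{z_i},\qquad \sum_i\xi_i\frac{\dot z_i}{z_i}=\dot s\sum_i\frac{\xi_i^2}{2x_i}+2\pi\ii\,\dot\Theta .
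\end{equation}
So $Z$ is invertible and $\Lambda=Z\R^n$ is Lagrangian. The matrix $U=Z\bar Z^{-1}$ depends only on $\Lambda$, and it is unitary.

At any given time, we can make $Z$ unitary by multiplying it on the right by a constant real matrix. At that time
\[
U^{-1}\dot U=2\ii\,\bar Z\,\operatorname{Im}(Z^{-1}\dot Z)\,\bar Z^{-1},
\]
and $\operatorname{Im}(Z^{-1}\dot Z)$ is the matrix of the quadratic form $A|_\Lambda\ge0$. Hence the eigenvalues of $U(t)$ can be written as $e^{\ii\alpha_1(t)},\dots,e^{\ii\alpha_n(t)}$, where the $\alpha_i$ are continuous and non-decreasing.

Start the orbit at a point of $\Gamma$ where $s$ is maximal. There $\dot x=0$, and so $\Lambda(0)=\bigoplus_i\R\,\ii z_i(0)$. After multiplying $Z$ on the left by a constant diagonal unitary matrix, we may assume that $\Lambda(0)=\R^n$ and $\alpha_i(0)=0$. Put $a_i=2(\nu_i-\delta\tau)$. By Lemma~\ref{lem:formulas}, $\Lambda(\tau)=e^{2\pi\ii(\nu-\delta\tau\one)}\R^n$, so $U(\tau)$ has eigenvalues $e^{2\pi\ii a_i}$. Since each $\alpha_i(\tau)\ge0$,
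\[
\sum_i\alpha_i(\tau)\ge2\pi\sum_i\big(a_i-\lfloor a_i\rfloor\big).
\]
The left-hand side is twice the increase of $\arg\det Z$ on $[0,\tau]$. By \eqref{eq:det}, it equals $2\pi\big(\sum_ia_i+2w\big)$.
\end{proof}

Adding over the boundary of a region gives the Euler characteristic bound.

\begin{Lemma}\label{lem:sum}
Let $D\subset S_\beta$ be a connected region with compact closure that is bounded by $N$ level circles. Assume that these avoid the poles, and that $H<1$ just inside each of them. Let $W$, $\nu$ and $\tau$ be the sums of the corresponding quantities over the circles. Let $d_-$ (respectively $d_+$) be $1$ if $D$ contains the south (respectively north) pole, and $0$ otherwise. Then
\begin{gather}
\area(D)=W-d_-s_-+d_+s_+,\qquad\langle\xi,\nu\rangle=d_--d_+,\label{eq:stokes}\\
\sum_{i=1}^n\big\lfloor2(\nu_i-\delta\tau)\big\rfloor+2(2-N-d_--d_+)\ge0 .\label{eq:euler}
\end{gather}
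Here the term $d_+s_+$ is omitted if $d_+=0$.
\end{Lemma}

\begin{proof}
The flow orients the circles as the boundary of $D$. Remove from $D$ small caps around the poles that it contains. Applying Stokes' theorem to $s\,d\Theta$ and to $d\Theta$ gives \eqref{eq:stokes}. The remaining region has Euler characteristic $2-N-d_--d_+$. By the Gauss--Bonnet theorem for the flat cylinder, this is the sum of the turning numbers of the $N$ circles. Now \eqref{eq:euler} follows from Lemma~\ref{lem:turn} and the inequality $\lfloor a\rfloor+\lfloor a'\rfloor\le\lfloor a+a'\rfloor$.
\end{proof}

\section{The area estimate}\label{sec:area}

We now verify the hypothesis of Proposition~\ref{prop:key}.

\begin{Proposition}\label{prop:area}
If $c_1<c$, then every $c_1$-section satisfies \eqref{eq:area}.
\end{Proposition}

\begin{proof}
Let $\psi=s_+-\varphi\in[0,\infty]$, which is the area of $S_\beta\smallsetminus D_\beta$. Suppose that \eqref{eq:area} fails at $\beta_*$. Then $\psi(\beta_*)>0$, and we can choose $b$ with $\varphi(\beta_*)<b<b_1$. By Lemma~\ref{lem:three}\ref{t:a} and compactness, there is $\epsilon_0>0$ such that
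\begin{equation}\label{eq:cap}
H(z)<1\quad\text{if $\pi|z|^2\le c_1$ and $x_k\le\epsilon_0|\xi_k|$ for some $k$ with $\xi_k\le-2$.}
\end{equation}
Fix $0<\epsilon<\min(\psi(\beta_*),\epsilon_0,b_1-b)$. By Lemma~\ref{lem:lsc}, the set
\[
\mathcal G=\{\beta\in\Delta\mid s_-(\beta)\le b,\ \psi(\beta)\ge\epsilon\}\subset\Phi(B(\sigma b))
\]
is compact, and $\varphi$ attains its minimum on $\mathcal G$ at some $\beta_0$. We have
\[
s_-(\beta_0)\le\varphi(\beta_0)<b\quad\text{and}\quad s_-(\beta_0)<s_+(\beta_0).
\]
We will find a non-constant periodic orbit of $H$ with period $\sigma\varphi(\beta_0)<c$, which is a contradiction.

If $\xi_i=0$, then the hyperplane $\{z_i=0\}$ is invariant under the flow of $H$. Replace $\C^n$ by the intersection of those hyperplanes of this kind that contain $\Phi^{-1}(\beta_0)$. This replaces $\Delta$ by one of its faces, and does not change $\varphi$ on that face. So we may assume that $\beta_0\in\Delta^\circ$. Write $D=D_{\beta_0}$ and $\beta_t=(1+t)\beta_0$.

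\smallskip
{\bf Step 1: the boundary of $D$ is regular.} Dilation by $\sqrt{1+t}$ takes $S_{\beta_0}$ to $S_{\beta_t}$, and multiplies $s$, $H$ and areas by $1+t$. For small $t>0$, the preimage of $D_{\beta_t}$ is connected and contains a point near $m(\beta_0)$. So it lies in $D\cap\{H<1-\eta\}$, where $\eta=t/(1+t)$. It follows that $\beta_t\in\mathcal G$ and
\[
\varphi(\beta_0)\le\varphi(\beta_t)\le(1+t)\big(\varphi(\beta_0)-\area(D\cap\{H\ge1-\eta\})\big).
\]
Hence, for all small $\eta>0$,
\begin{equation}\label{eq:layer}
\area(D\cap\{H\ge1-\eta\})\le\varphi(\beta_0)\,\eta .
\end{equation}

Let $p\in\partial D\cap S_{\beta_0}^\reg$ be a non-isolated point of $\{H=1\}$. Since $H$ is analytic and not identically $1$, this level set consists near $p$ of finitely many half-branches, which divide a small disk into sectors. Each half-branch consists entirely of critical points or entirely of regular points of the reduced function. The set $D$ contains a sector, so $\partial D$ contains a half-branch.

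If this half-branch were critical, the area in \eqref{eq:layer} would be at least a positive multiple of $\sqrt\eta$. So it is regular, and it lies in an orbit of the reduced flow, which is complete and preserves $D$. An embedded segment of this orbit of duration $\tau$ has a flow box in $D\cap\{H\ge1-\eta\}$ of area $\tau\eta$, for all small $\eta$. By \eqref{eq:layer} these durations are bounded, so the orbit is periodic. Thus $p$ lies on a level circle in $\partial D$.

The compact analytic set $\{\Phi=\beta_0,\,H=1\}$ has finitely many components. Therefore $\partial D$ consists of finitely many points and $N<\infty$ level circles. Since $\psi(\beta_0)>0$, we have $N\ge1$.

\smallskip
{\bf Step 2: a smooth upper bound for $\varphi$.} The $N$ circles persist for $\beta$ near $\beta_0$, and they bound a connected region $D^*_\beta$ that contains $m(\beta)$. We have $D_\beta\subset D^*_\beta$, and $D^*_{\beta_0}\smallsetminus D$ is finite. So the continuous function $\varphi^*=s_-+\area(D^*_\beta)$ satisfies $\varphi^*\ge\varphi$, with equality at $\beta_0$.

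By homogeneity, for small $t>0$ no pole of $S_{\beta_t}$ lies on $\{H=1\}$. So Lemma~\ref{lem:sum} applies to $D^*_{\beta_t}$. Let $W(t)$, $\nu(t)$, $\tau(t)$ and $d_\pm$ be as in that lemma; the numbers $d_\pm$ do not depend on $t$. If $d_-=0$, then the south pole is not exceptional, by Definition~\ref{def:section}\ref{s:b}. In this case let $j$ be its index, so that $\xi_j=1$ and $s_-=-\beta_j$ near $\beta_0$. If $d_+=1$, let $k$ be a north index of $\beta_0$, and put $L(\beta)=\beta_k/|\xi_k|\ge s_+(\beta)$. Terms involving $j$ or $k$ are omitted below when their coefficient is zero. Set
\[
\varphi^\sharp=\varphi^*+d_+(L-s_+).
\]
Then $\varphi^\sharp\ge\varphi$, with equality at $\beta_0$.

The function $\varphi^\sharp$ is smooth near $\beta_0$. Indeed, remove from $D^*_\beta$ a cap, bounded by a fixed value of $s$, around each pole that is exceptional at $\beta_0$ and lies in $D^*_{\beta_0}$. What remains is a smooth family of surfaces with boundary. The terms $-s_-$ and $s_+$ in the areas of the caps cancel in $\varphi^\sharp$, and at a non-exceptional pole the function $s_\pm$ is linear. By \eqref{eq:stokes}, near each $\beta_t$ we have
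\begin{equation}\label{eq:sharp}
\varphi^\sharp=W-(1-d_-)\beta_j+d_+L .
\end{equation}

\smallskip
{\bf Step 3: the first variation.} We claim that, at $\beta_0$,
\begin{equation}\label{eq:mult}
d\varphi^\sharp=(1-\mu)\,d_+\,dL\quad\text{for some }\mu\in(0,1],
\end{equation}
where $\mu=1$ unless $d_+=1$ and $|\xi_k|\ge2$.

If $\psi(\beta_0)>\epsilon$, then $\psi\ge s_+-\varphi^*>\epsilon$ near $\beta_0$. So $\beta_0$ is a local minimum of $\varphi^\sharp$, and we take $\mu=1$.

Suppose instead that $\psi(\beta_0)=\epsilon$. Then $s_+(\beta_0)<b+\epsilon<b_1$. If some north index $k$ had $\xi_k=-1$, then Lemma~\ref{lem:three}\ref{t:b} would give $cH\le\sigma s_+<c$ on all of $S_{\beta_0}$, contradicting $\psi(\beta_0)>0$. So $|\xi_k|\ge2$ for every north index. By \eqref{eq:cap}, the cap $\{s\ge s_+-\epsilon_0\}$ lies in $\{H<1\}$. It is not all of $S_{\beta_0}$, so its area is $\epsilon_0>\psi(\beta_0)$. Hence it meets $D$, and so it lies in $D$. Thus $d_+=1$.

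The function $\psi^*=s_+-\varphi^*=L-\varphi^\sharp$ is now smooth, and $\psi^*\le\psi$. So $\beta_0$ is a local minimum of $\varphi^\sharp$ on $\{\psi^*\ge\epsilon\}$. Dilating as in Step 1 gives $\psi^*(\beta_t)\ge(1+t)\epsilon$, so $d\psi^*\ne0$ at $\beta_0$. Therefore $d\varphi^\sharp=\lambda\,d\psi^*$ for some $\lambda\ge0$. This is \eqref{eq:mult} with $\mu=1/(1+\lambda)$, and the claim is proved.

Now consider the vector
\[
\nu(t)+(1-d_-)e_j-\mu\,d_+\,e_k/|\xi_k| .
\]
By \eqref{eq:sharp}, \eqref{eq:mult} and Lemma~\ref{lem:formulas}, its pairing with each $y\in\fb$ tends to $0$ as $t\to0$. By \eqref{eq:stokes}, its pairing with $\xi$ is $1-(1-\mu)d_+=\mu$. Since $\fb=\one^\perp$, we conclude that
\begin{equation}\label{eq:nu}
\nu(t)\longrightarrow\nu:=\frac\mu\sigma\,\one-(1-d_-)e_j+\frac{\mu\,d_+}{|\xi_k|}\,e_k .
\end{equation}

\smallskip
{\bf Step 4: there is only one circle.} The total period $\tau(t)$ has a positive limit $\tau$. So for small $t$,
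\[
\big\lfloor2(\nu_i(t)-\delta\tau(t))\big\rfloor\le\lceil2\nu_i\rceil-1 .
\]
Since $\sigma\ge2$, we have $0<2\mu/\sigma\le1$. By \eqref{eq:nu}, the right-hand side is therefore $0$, with two possible exceptions. If $d_-=0$, it is $-2$ for $i=j$. If $d_+=1$, then for $i=k$ it is
\[
q:=\lceil2\mu/\sigma+2\mu/|\xi_k|\rceil-1 ;
\]
here $q\le2$, and $q\le1$ if $|\xi_k|\ge2$. Hence \eqref{eq:euler} gives
\[
0\le-2(1-d_-)+d_+q+2(2-N-d_--d_+)=2(1-N)-d_+(2-q).
\]
So $N=1$, and either $d_+=0$ or $|\xi_k|=1$. In particular, $\mu=1$.

\smallskip
{\bf Step 5: a closed characteristic.} By Step 4 and \eqref{eq:nu}, $\sigma\nu\in\Z^n$. Apply Lemma~\ref{lem:formulas} to the single circle over $\beta_t$, and let $t\to0$. We obtain an orbit on $\partial K$ with $z(\tau)=e^{2\pi\ii\nu}z(0)$, where $e^{2\pi\ii\nu}\in T$. Since the flow commutes with $T$, it follows that $z(\sigma\tau)=z(0)$. Finally, by Lemma~\ref{lem:formulas}, \eqref{eq:nu} and \eqref{eq:sharp},
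\[
\tau=\langle\beta_0,\nu\rangle+\lim_{t\to0}W(t)=\varphi^\sharp(\beta_0)=\varphi(\beta_0).
\]
This is the periodic orbit that we set out to find.
\end{proof}

\begin{Remark}
Apart from normalizing coordinates and centering the body, the inequality $\sigma\ge2$ was used twice. In Proposition~\ref{prop:section} it makes $R$ a contraction. In Step 4 above it makes $\lceil2\mu/\sigma\rceil-1$ vanish, so that the bound on $N$ does not depend on the dimension.
\end{Remark}

\section{Proof of the main result}\label{sec:proofs}

It remains to put the three propositions together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\sigma=0$, then $K$ is invariant under all scalars of modulus one, and the result is \cite[Proposition 1.4]{GHR}. Since $T_{-\xi}=T_\xi$, we may otherwise assume that $\sigma\ge2$. By Lemma~\ref{lem:approx} and the continuity of both capacities, we may also assume that $K=\{H\le1\}$ with $H$ admissible.

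Fix $0<c_1<\cE(K)$. There is a $c_1$-section by Proposition~\ref{prop:section}, and it satisfies \eqref{eq:area} by Proposition~\ref{prop:area}. Hence $\cG(K)\ge c_1$ by Proposition~\ref{prop:key}. Since $\cG\le\cE$, this proves that $\cG(K)=\cE(K)$. The volume inequality follows because symplectic embeddings preserve volume.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
After a linear symplectic change of coordinates, the torus is a subgroup of $(S^1)^n$. Together with $-1$, it generates a closed subgroup of codimension one that preserves $K$. The characters that are trivial on this subgroup form a lattice of rank one. If $\xi$ is a generator, then the subgroup is $T_\xi$. Since $-1\in T_\xi$, the sum $\sigma$ is even, and so Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
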